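# The sharp exponential bound for the Hessian of the torsion function on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-\Delta u=1$ in a bounded convex domain of diameter $D$ and inradius $r$, with zero boundary values. Steinerberger proved that, in the plane, the eigenvalues of $-\nabla^2u$ at the maximum point are at least $c_1e^{-c_2D/r}$ for some universal $c_1,c_2$. We show that the optimal exponent is $c_2=\pi/4$ and that the optimal asymptotic prefactor is $8/\pi$. We obtain the corresponding exact asymptotics in dimensions up to five. When $r$ is replaced by the distance from the maximum point to the boundary, we obtain them in all dimensions. The proofs use a Harnack inequality for each directional second derivative of $\log u$, which leads to a lower bound with sharp exponent at every point and in every direction.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded convex domain with diameter $D$ and inradius $r$. Let $u$ be its torsion function:
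$$-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
Write $d(x)=\operatorname{dist}(x,\partial\Omega)$. Let $x_0$ be the maximum point of $u$, and put
$$r_0=d(x_0),\qquad \mu(\Omega)=-\lambda_{\max}\big(\nabla^2u(x_0)\big).$$
The number $\mu$ is scale invariant and controls the eccentricity of the level sets near $x_0$.

### Previous results

The function $\sqrt u$ is concave, by Makar-Limanov [10] for $n=2$ and Kennington [6] in general. The constant rank theorems of Caffarelli–Friedman [2] and Korevaar–Lewis [7] give $\mu>0$. For $n=2$, Steinerberger [11] proved
$$\mu(\Omega)\ge c_1\exp(-c_2D/r)\tag{1.1}$$
with unspecified universal constants, and showed by rectangles that exponential decay occurs. To my knowledge, (1.1) is still the best bound for general planar convex domains.

Beck [1] proved two-sided estimates for planar domains whose height function satisfies an additional hypothesis. Convexity cannot be dropped from (1.1), by Chen–Luo [3] and Liang–Luo–Wang [8]; see also [4]. In higher dimensions there are convexity estimates depending on boundary curvature [5, 9]. Székelyhidi and Weinkove [12] proved a local weak Harnack inequality for the Hessian eigenvalues of convex solutions of a large class of equations. None of these results identifies the optimal rate in (1.1).

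### New results

Let $\mathbb B$ be the unit ball of $\mathbb R^{n-1}$ and $j^2$ its first Dirichlet eigenvalue. Thus $j$ is the first positive zero of the Bessel function $J_\nu$, where $\nu=(n-3)/2$. Set
$$A_n=\frac{2\,(j/2)^{\nu-1}}{\Gamma(\nu+1)J_{\nu+1}(j)},\qquad \beta(m)=\frac{m^2}4+1.22\,m^{3/2}+2m,\qquad \kappa_n=\max\big\{j,\sqrt{\beta(n-2)}\big\}.$$

| $n$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $j^2$ | $\pi^2/4$ | $5.78\ldots$ | $\pi^2$ | $14.68\ldots$ |
| $\beta(n-2)$ | $0$ | $3.47$ | $8.45\ldots$ | $14.58\ldots$ |
| $A_n$ | $8/\pi$ | $3.20\ldots$ | $4$ | $4.96\ldots$ |

Hence $\kappa_n=j$ for $n\le5$. Since $j>\nu$, we have $\kappa_n/j=1+O(n^{-1/2})$ in general.

**Theorem 1.** For every $n\geq2$ there is $c_n>0$ such that
$$\mu(\Omega)\ge c_n\exp\Big(-\frac{\kappa_n}{2}\frac Dr\Big).$$
The number $\kappa_n$ cannot be replaced by any number smaller than $j$. For $2\le n\le5$,
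$$\inf\{\mu(\Omega): D/r\le L\}=(A_n+o(1))\,e^{-jL/2}\qquad(L\to\infty).$$

In particular, in the plane,
$$\mu(\Omega)\ge c\,e^{-\frac\pi4\frac Dr},\qquad \inf_{D/r\le L}\mu=\Big(\frac8\pi+o(1)\Big)e^{-\pi L/4}.$$
Rectangles are asymptotically extremal.

**Theorem 2.** For every $n\ge2$ we have $\mu(\Omega)\ge c_n\exp(-jD/(2r_0))$, and
$$\inf\{\mu(\Omega): D/r_0\le L\}=(A_n+o(1))\,e^{-jL/2}\qquad(L\to\infty).$$

Centrally symmetric domains have $r_0=r$. For that class, the exact asymptotics in terms of $D/r$ therefore hold in all dimensions.

For a unit vector $\xi$, let $d_\xi(x)=\min\{|t|:x+t\xi\in\partial\Omega\}$. Note that $d_\xi\le D/2$.

**Theorem 3.** Let $F=-\log u$. For all $n\ge 2$, all $x\in\Omega$ and all unit vectors $\xi$,
$$|\nabla F_{\xi\xi}(x)|\le \frac{C_n}{d(x)}F_{\xi\xi}(x),\tag{1.2}$$
$$F_{\xi\xi}(x)\ge\frac{c_n}{d(x)^2}\exp\Big(-j\,\frac{d_\xi(x)}{d(x)}\Big).\tag{1.3}$$
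The constant $j$ in (1.3) is optimal.

Two things are not determined here. The non-asymptotic constants $c_n$ are not explicit. For nonsymmetric domains with $n\ge6$, the optimal value of $\kappa_n$ in Theorem 1 is found only up to a factor $1+O(n^{-1/2})$.

The idea is as follows. If $F_{\xi\xi}(x)$ is very small, (1.2) shows that $\Omega$ contains a long tube in the direction $\xi$. In this tube the harmonic function $-u_{\xi\xi}$ is nonnegative up to small errors. It therefore grows no faster than a positive harmonic function in a cylinder, and this forces the tube to continue.

Besides standard elliptic theory and the concavity of $\sqrt u$, we use one result of Vogt [13]. If $\omega\subset\mathbb R^m$ is bounded and open, with torsion function $u_\omega$ and first Dirichlet eigenvalue $\lambda(\omega)$, then
$$\lambda(\omega)\,\|u_\omega\|_\infty<\frac m8+0.61\sqrt m+1.\tag{1.4}$$
This is needed only for Theorem 1 with $n\ge3$.

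## 2. Preliminaries and the Harnack inequality

Concavity of $\sqrt u$ is equivalent to each of the inequalities
$$\nabla^2F\ge\tfrac12\nabla F\otimes\nabla F,\qquad 2u\nabla^2u\le\nabla u\otimes\nabla u.\tag{2.1}$$
By comparison,
$$u(x)\ge\frac{t^2-|x-z|^2}{2n}\quad\text{on any ball }B(z,t)\subset\Omega.\tag{2.2}$$

We also use the following boundary estimate:
$$N\ge1\ \text{ and }\ u\le N\text{ on }\Omega\cap B(x,2)\quad\Longrightarrow\quad u(x)\le(n+1)N\,d(x).\tag{2.3}$$
This is trivial if $d(x)\ge1$. Otherwise, take coordinates $(z,t)$ centred at a nearest boundary point, with $\Omega\subset\{t>0\}$ and $x=(0,d(x))$. On $\Omega\cap B(0,1)$, the function $N(|z|^2+(n+1)t-nt^2)$ has Laplacian $-2N$ and is at least $N(|z|^2+t^2)$. It therefore dominates $u$, which proves (2.3).

By John's theorem, $\Omega$ lies in a slab of width $2nr$, so $u\le n^2r^2/2$. Together with (2.2), (2.3) and scaling, this gives
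$$c_nr^2\le u(x_0)\le C_nr^2,\qquad c_nr\le r_0\le r.\tag{2.4}$$

**Proof of (1.2).** By scaling, assume $x=0$ and $d(0)=1$. Put $w=u/u(0)$. By (2.2), $\Delta w$ is a constant in $[-2n,0]$. Concavity gives $1-|y|\le\sqrt{w(y)}\le2$ on $B(0,1)$. Interior estimates then give
$$|\nabla w|\le C,\qquad 0\le\nabla^2F\le C\qquad\text{on }\overline{B(0,1/2)}.$$

Set $f=F_{\xi\xi}$ and $g=F_\xi$. Then
$$g^2\le2f,\qquad|\nabla g|^2=|(\nabla^2F)\xi|^2\le Cf.$$
The function $h=-w_{\xi\xi}=w(f-g^2)$ is harmonic, and it satisfies $|h|\le4f$ and $h\ge-4g^2$.

Let $B(y,t)\subset B(0,1/2)$ and $f^*=\sup_{B(y,t)}f$. On this ball $g^2\le C(f(y)+t^2f^*)$, so $h+C(f(y)+t^2f^*)\ge0$ for a suitable $C$. The gradient estimate for nonnegative harmonic functions gives
$$|\nabla h(y)|\le C\big(f(y)/t+tf^*\big).$$
Since $f=h/w+g^2$, it follows that
$$|\nabla f(y)|\le C_*\Big(\frac{f(y)}t+t\sup_{B(y,t)}f\Big),\qquad C_*=C_*(n).\tag{2.5}$$

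The same inequality holds for $f_\tau=f+\tau$, where $\tau>0$. Let
$$Q=\max_{|y|\le1/2}\big(\tfrac12-|y|\big)|\nabla\log f_\tau(y)|.$$
Let $y$ be a maximizer and put $\sigma=\frac12-|y|$.

Suppose $Q\ge4C_*$, and take $t=2C_*\sigma/Q\le\sigma/2$. On $B(y,t)$ we have $|\nabla\log f_\tau|\le2Q/\sigma$, hence $f_\tau\le e^{4C_*}f_\tau(y)$. Now (2.5) gives
$$\frac Q\sigma\le\frac Q{2\sigma}+C_*te^{4C_*}.$$
So in all cases $Q\le\max\{4C_*,C_*e^{4C_*}\}$. Evaluating at $0$ and letting $\tau\to0$ proves (1.2). ∎

By (1.2), if $F_{\xi\xi}$ vanishes at one point it vanishes identically. Then $u_\xi\equiv0$ by (2.1), which is impossible in a bounded domain. Hence $F_{\xi\xi}>0$.

The function $d$ is concave in $\Omega$. Integrating (1.2) along a segment therefore gives the following. If $|x-x'|\le R$, $d(x)\ge c$ and $d(x')\ge\delta$, where $0<\delta\le\frac12$, then
$$\delta^{q}\le\frac{F_{\xi\xi}(x')}{F_{\xi\xi}(x)}\le\delta^{-q},\qquad q=q(n,R,c).\tag{2.6}$$

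## 3. The sharp growth rate

Write points as $(s,y)\in\mathbb R\times\mathbb R^{n-1}$. Fix $c_0>0$ and a bounded convex domain $\omega\subset\mathbb R^{n-1}$ containing $0$. Call $\Omega$ *admissible* if it contains $B(0,c_0)$ and $\{0\}\times\omega$. In this section constants depend only on $\omega$ and $c_0$, unless stated otherwise.

Let $k^2=\lambda(\omega)$, and let $\phi>0$ be the first eigenfunction, normalized by $\max\phi=\frac12$. With this normalization, constants can be absorbed into powers of $\phi$. Since $\phi\le k^2u_\omega$, (2.3) gives $\phi\le C\operatorname{dist}(\cdot,\partial\omega)$.

For admissible $\Omega$ put
$$w=u/u(0),\qquad h=-w_{ss},\qquad f(s)=F_{ss}(s,0),\qquad\varepsilon=f(0).$$
With the exponent $p$ fixed in the next lemma, define
$$V(\alpha,T)=\{(s,y)\in[0,T]\times\omega:\ \alpha e^{ks}\le\phi(y)^p\},\qquad E_\gamma=\{y:\phi(y)\ge\gamma\}.$$

**Lemma 4 (tube).** There is $p\ge1$ with the following property. Suppose that $\Omega$ is admissible, that $[0,T]\times\{0\}\subset\Omega$, and that
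$$f(s)\le\alpha e^{ks}\le1\qquad(0\le s\le T).$$
Then $d(s,0)\ge c$ for $0\le s\le T$, and $V(\alpha,T)\subset\Omega$. Moreover, on $V(\alpha,T)$,
$$|w_s|\le\phi^{-p}\big(\sqrt\varepsilon+\alpha e^{ks}\big),\tag{3.1}$$
$$\phi^pf(s)-\phi^{-p}\big(\varepsilon+\alpha^2e^{2ks}\big)\le h\le\phi^{-p}f(s).\tag{3.2}$$

*Proof.* Concavity gives $|\nabla\sqrt w(0)|\le1/c_0$. By (2.1), $|\partial_s\sqrt w(0)|\le\sqrt\varepsilon\le e^{-kT/2}$. Since $\sqrt w$ lies below its tangent plane at $0$, we get $w\le C$ at all points of $\Omega$ within distance $2$ of $[0,T]\times\omega$. As $u(0)\ge c_0^2/(2n)$, (2.3) yields
$$d\ge cw\quad\text{on }\Omega\cap([0,T]\times\omega).\tag{3.3}$$

On the axis,
$$|F(s,0)-F(0)|\le s\sqrt{2\varepsilon}+k^{-2}\alpha e^{ks}\le C,$$
so $d(s,0)\ge c$. On the initial slice, concavity gives
$$w(0,y)\ge c\operatorname{dist}(y,\partial\omega)^2\ge c\,\phi(y)^2.$$

Fix $(s^*,y)\in V(\alpha,T)$ and write $\phi=\phi(y)$. Let $s'\le s^*$ be maximal such that the segment $[0,s']\times\{y\}$ lies in $\Omega$ and $w\ge\frac12w(0,y)$ on it. By (3.3), $d\ge c\phi^2$ on this segment. So (2.6) gives an exponent $q$, independent of $p$, such that
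$$\phi^qf(s)\le F_{ss}(s,y)\le\phi^{-q}f(s)\qquad(0\le s\le s').$$
Use $F_s(0,y)^2\le2F_{ss}(0,y)$ and integrate in $s$. This gives
$$|F_s(s,y)|\le C\phi^{-q}\big(\sqrt\varepsilon+\alpha e^{ks}\big),$$
$$|F(s,y)-F(0,y)|\le C\phi^{-q}(\alpha e^{ks})^{1/2}\le C\phi^{p/2-q}.$$

For large $p$ the last quantity is less than $\log2$, so $s'=s^*$. Finally,
$$w_s=-wF_s,\qquad h=w(F_{ss}-F_s^2),\qquad c\phi^2\le w\le C.$$
These give (3.1) and (3.2) after increasing $p$. ∎

The next lemma concerns only harmonic functions. It shows that the errors in (3.2) do not affect the growth rate, and affect the leading coefficient arbitrarily little.

**Lemma 5 (barrier).** There is $C_0$ such that, for all $0<\gamma<\frac14$ and $\Lambda\ge1$, the following holds with some $B_0=B_0(\gamma,\Lambda)$. Let $T>0$ and $0<\alpha e^{kT}\le\gamma^{p+1}/(2\Lambda)$. Let $H$ be harmonic near $V(\alpha,T)$, and suppose
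$$H\ge-\Lambda\phi^{-p}(1+\alpha e^{2ks})\ \text{ on }V(\alpha,T),\qquad H(T,\cdot)\ge e^{kT}\phi\ \text{ on }E_\gamma.$$
Then
$$H\ge e^{ks}(\phi-C_0\gamma)-B_0\quad\text{on }[0,T]\times E_{2\gamma}.$$

*Proof.* Fix $0<\theta<1/(p+1)$ such that neither of the numbers $(1\pm\theta)^2k^2$ is a Dirichlet eigenvalue of $\omega$. Let $\chi_\pm\in C(\overline\omega)$ solve
$$\Delta\chi_\pm+(1\pm\theta)^2k^2\chi_\pm=0\ \text{ in }\omega,\qquad\chi_\pm=-3\ \text{ on }\partial\omega.$$
By continuity, $-C_1\le\chi_\pm\le C_1\phi-2$ for some $C_1$. Define
$$\zeta(s)=\gamma e^{-\theta ks}+\gamma e^{-\theta k(T-s)}\le2\gamma,$$
$$\Psi=e^{ks}\Big[(1-2C_1\gamma)\phi+\gamma e^{-\theta ks}\chi_-+\gamma e^{-\theta k(T-s)}\chi_+\Big].$$
Then $\Psi$ is harmonic, and for $0\le s\le T$,
$$\phi-3C_1\gamma\le e^{-ks}\Psi\le\phi-2\zeta.\tag{3.4}$$

Consider the compact set $\Sigma=\{0\le s\le T,\ \phi(y)\ge\zeta(s)\}$. It contains $[0,T]\times E_{2\gamma}$. We have
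$$2\Lambda\alpha e^{ks}\le\gamma^{p+1}e^{-k(T-s)}\le\zeta^{p+1},\tag{3.5}$$
so $\Sigma\subset V(\alpha,T)$. We check that $H\ge\Psi-B_0$ on the three parts of $\partial\Sigma$.

* Where $s=T$, we have $y\in E_\gamma$, so $H\ge e^{kT}\phi\ge\Psi$.
* Where $s=0$, we have $H\ge-2\Lambda\gamma^{-p}$ and $\Psi\le\frac12$.
* Where $\phi=\zeta$, we have $\Psi\le-\zeta e^{ks}$. By (3.5), $\Lambda\zeta^{-p}\alpha e^{2ks}\le\frac12\zeta e^{ks}$. Since $p\theta<1-\theta$, for large $B_0$ we also have
$$\Lambda\zeta^{-p}\le\Lambda\gamma^{-p}e^{p\theta ks}\le\tfrac12\gamma e^{(1-\theta)ks}+B_0\le\tfrac12\zeta e^{ks}+B_0.$$
Hence $H\ge-\zeta e^{ks}-B_0\ge\Psi-B_0$.

The maximum principle and (3.4) give the claim with $C_0=3C_1$. ∎

**Proposition 6.** There are $K>1$ and $\eta\in(0,1)$ such that, for every admissible $\Omega$,
$$K\varepsilon e^{k|s|}\le\eta\quad\Longrightarrow\quad(s,0)\in\Omega\ \text{ and }\ f(s)\le K\varepsilon e^{k|s|}.$$
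In particular, if $\xi$ is the direction of the $s$-axis, then
$$F_{ss}(0)\ge(\eta/K)\,e^{-k\,d_\xi(0)}.\tag{3.6}$$

*Proof.* By symmetry we may take $s\ge0$. Fix $\gamma>0$ with $2\gamma<\phi(0)$ and $C_0\gamma\le\phi(0)/2$. Put
$$\Lambda=2\gamma^{-p},\qquad\eta=\frac{\gamma^{p+1}}{2\Lambda}=\frac{\gamma^{2p+1}}4.$$
Let $K\ge4\gamma^{-2p}$, to be chosen below, and set $\alpha=K\varepsilon$.

Let $T\in(0,\infty)$ be the supremum of those $t$ for which $[0,t]\times\{0\}\subset\Omega$ and $f(s)<\alpha e^{ks}$ on $[0,t]$. It suffices to show that $\alpha e^{kT}>\eta$. Suppose not.

Lemma 4 gives $d(t,0)\ge c$ for $t<T$. Hence $(T,0)\in\Omega$ and $f(T)=\alpha e^{kT}$. By (3.2), on $\{T\}\times E_\gamma$,
$$h\ge\alpha e^{kT}\big(\gamma^p-\gamma^{-p}(K^{-1}+\eta)\big)\ge\alpha e^{kT}/\Lambda.$$
Together with (3.2), this shows that $H=\Lambda h/\alpha$ satisfies the hypotheses of Lemma 5. Therefore
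$$H(s,0)\ge\tfrac12\phi(0)e^{ks}-B_0\qquad(0\le s\le T).$$
Fix $s_1\ge0$, independent of $K$, at which the right side is at least $1$.

By (1.2) and $d(s,0)\ge c$, we have $f(s)\le\varepsilon e^{C_2s}$ on $[0,T]$, with $C_2$ independent of $K$. In particular $K\le e^{C_2T}$, so $T\ge s_1$ if $K$ is large. The upper bound in (3.2) now gives
$$1\le H(s_1,0)\le\Lambda\gamma^{-p}e^{C_2s_1}/K.$$
This is false for large $K$. ∎

**Proof of (1.3) and of the first assertion of Theorem 2.** Normalize so that $x=0$ and $d(0)=1$. Then (3.6) with $\omega=\mathbb B$ and $c_0=1$ is (1.3). At $x_0$ we have $-u_{\xi\xi}=uF_{\xi\xi}$, $u\ge r_0^2/(2n)$ and $d_\xi\le D/2$. Hence
$$\mu\ge c_n\exp\big(-jD/(2r_0)\big).\tag{3.7}$$
∎

## 4. Cylinders

Let $\phi$ now be the first eigenfunction of $\mathbb B$, normalized as above, and put
$$u_{\mathbb B}(y)=\frac{1-|y|^2}{2(n-1)},\qquad b=\frac{\int\phi}{\int\phi^2}.$$
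The function $\phi$ is a multiple of $|y|^{-\nu}J_\nu(j|y|)$. The identities
$$\int_0^1t^{\nu+1}J_\nu(jt)\,dt=\frac{J_{\nu+1}(j)}j,\qquad\int_0^1tJ_\nu(jt)^2\,dt=\frac{J_{\nu+1}(j)^2}2$$
show that
$$A_n=2b\,\phi(0).$$

Let $\psi_l$ be an orthonormal basis of Dirichlet eigenfunctions of $\mathbb B$, with eigenvalues $k_l^2$, where $k_1=j<k_2\le\cdots$. The norms $\|\psi_l\|_\infty$ grow polynomially in $k_l$, so the first term gives the asymptotics of each series below.

**Finite cylinders.** The torsion function of $(-a,a)\times\mathbb B$ is
$$u_{\mathbb B}(y)-\sum_l\frac{\langle1,\psi_l\rangle}{k_l^2}\,\frac{\cosh k_ls}{\cosh k_la}\,\psi_l(y).$$
Hence $\mu\le-u_{ss}(0)=(A_n+o(1))e^{-ja}$ as $a\to\infty$. Here $r=r_0=1$ and $D=2a+O(1/a)$. This proves the upper bounds for the infima in Theorems 1 and 2. It also shows that no exponent smaller than $j$ is possible in Theorems 1 and 3.

**The half-cylinder.** Moving one end to $s=0$ and letting $a\to\infty$ gives a nonnegative solution $U$ of $-\Delta U=1$ on $(-\infty,0)\times\mathbb B$. It satisfies
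$$u_{\mathbb B}(y)-U(-\sigma,y)=\sum_l\frac{\langle1,\psi_l\rangle}{k_l^2}e^{-k_l\sigma}\psi_l(y)=(1+o(1))\frac b{j^2}e^{-j\sigma}\phi(y)\tag{4.1}$$
as $\sigma\to\infty$, locally uniformly in $\mathbb B$.

**Harmonic measure.** On either end of $(-s,s)\times\mathbb B$, harmonic measure from the origin has density
$$\sum_l\frac{\psi_l(0)\psi_l(y)}{2\cosh k_ls}=(1+o(1))\,e^{-js}\,\frac{\phi(0)\phi(y)}{\int\phi^2}\tag{4.2}$$
as $s\to\infty$, locally uniformly in $\mathbb B$.

## 5. The exact asymptotics

**Proposition 7.** Let $(\rho,\kappa)$ be either $(r_0,j)$ or $(r,\kappa_n)$. Let $\Omega_i$ be bounded convex domains with
$$\rho(\Omega_i)=1,\qquad D(\Omega_i)\le L_i\to\infty,\qquad\mu_i:=\mu(\Omega_i)=O(e^{-\kappa L_i/2}).$$
Then $\liminf\mu_ie^{jL_i/2}\ge A_n$.

This proposition completes the proofs of Theorems 1 and 2. When $\kappa=j$, it gives the lower bounds for the infima. If the first assertion of Theorem 1 failed, there would be domains with $r=1$ and $\mu_ie^{\kappa_nD_i/2}\to0$. Then $D_i\to\infty$ by (3.7) and (2.4). Since $\kappa_n\ge j$, this contradicts the proposition with $L_i=D_i$.

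*Proof.* We may pass to subsequences freely. Let $u_i$ be the torsion function of $\Omega_i$. Place its maximum at $0$, and rotate so that $-\partial_s^2u_i(0)=\mu_i$. By (2.4), the quantities $r$, $r_0$ and $u_i(0)$ are all comparable to $1$. Constants below are independent of $i$.

### Step 1. The limit is a cylinder with bounded cross-section

By Blaschke selection, $\Omega_i$ converges locally in the Hausdorff sense to a convex domain $\Omega_\infty\ne\mathbb R^n$ containing $0$. By interior estimates, $u_i\to u_\infty$ in $C^\infty_{\rm loc}(\Omega_\infty)$. The limit is maximal at $0$ and satisfies (2.1) and (1.2). By (2.2) and (2.3),
$$0<u_\infty\le C\operatorname{dist}(\cdot,\partial\Omega_\infty).$$

Suppose $\partial_\xi^2u_\infty(0)=0$. Then (1.2) and (2.1) give $\partial_\xi u_\infty\equiv0$. Since $u_\infty$ vanishes on the boundary, $\Omega_\infty$ is invariant under translation by $\mathbb R\xi$.

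This applies to the $s$-direction, so $\Omega_\infty=\mathbb R\times\omega_\infty$. It also applies to the direction of any ray from $0$ contained in $\Omega_\infty$. Indeed, along such a ray $\sqrt{u_\infty}$ is positive, concave and maximal at $0$, hence constant. Therefore $\Omega_\infty$ is congruent to $\mathbb R^{n-m}\times\omega'$, where $\omega'\subset\mathbb R^m$ is bounded and $1\le m\le n-1$. Moreover $u_\infty$ is the torsion function of $\omega'$.

Let $\omega\Subset\omega_\infty$ be a convex domain containing $0$. For large $i$, (3.6) gives $\mu_i\ge c\exp(-\sqrt{\lambda(\omega)}\,L_i/2)$, so $\lambda(\omega)\ge\kappa^2$. Exhausting $\omega_\infty$, and writing $\lambda$ for the bottom of the Dirichlet spectrum, we get
$$\lambda(\omega')=\lambda(\omega_\infty)\ge\kappa^2\ge j^2.\tag{5.1}$$

We claim that $m=n-1$. If $\rho=r_0$, then $\omega_\infty\supset\mathbb B$. Strict domain monotonicity and (5.1) then force $\omega_\infty=\mathbb B$.

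If $\rho=r$, fix $0<t<1$ and $R>0$. For large $i$, $\Omega_i$ contains both a unit ball and an $(n-m)$-dimensional disc of radius $R/t$. By convexity it contains a copy of $B^{n-m}(0,R)\times B^m(0,1-t)$. Comparison with the inscribed ellipsoid gives
$$u_i(0)\ge\tfrac12\big[(n-m)R^{-2}+m(1-t)^{-2}\big]^{-1}.$$
Hence $u_\infty(0)\ge1/(2m)$, and (1.4) gives $\lambda(\omega')<\beta(m)$. By (5.1), $\beta(m)>\kappa_n^2\ge\beta(n-2)$, so $m=n-1$.

Thus $\omega_\infty$ is bounded in both cases. From now on $m=n-1$.

### Step 2. The cross-section is a ball

The convex slices $\omega_i=\{y:(0,y)\in\Omega_i\}$ converge locally to the bounded set $\omega_\infty$. They are therefore uniformly bounded for large $i$, and converge in Hausdorff distance. Put $\tau=L_i^{-2}$. We claim that, for large $i$,
$$\{u_i>\tau\}\subset\mathbb R\times\omega_i.\tag{5.2}$$

Let $G=\{y\in\omega_i:u_i(0,y)>\tau/2\}$ and let $y\in\partial G$. Then $d(0,y)\ge c\tau$ by (2.3). By (2.1) and (2.6), the function $F=-\log u_i$ satisfies
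$$|F_s(0,y)|\le L_i^C\sqrt{\mu_i}=o(1/L_i).$$
Since $F$ is convex, it follows that $u_i(s,y)\le\tau$ whenever $(s,y)\in\Omega_i$. The convex set $\{u_i>\tau\}$ thus contains $0$ and avoids $\mathbb R\times\partial G$. This proves (5.2).

Since $\Omega_i$ contains a unit ball, (2.2) shows that $\{u_i>\tau\}$ contains a ball of radius $t_i=(1-2n\tau)^{1/2}$. By (5.2), $\omega_i\supset y_i+t_i\mathbb B$ for some $y_i$. So $\omega_\infty$ contains a unit ball, and by (5.1) it equals that ball. As $u_\infty$ is maximal at $0$, we conclude that $\omega_\infty=\mathbb B$ and $y_i\to0$.

Replace $\Omega_i$ by $(\Omega_i-(0,y_i))/t_i$, and $L_i$ by $L_i/t_i=L_i+o(1)$. This does not change $\mu_i$. For large $i$ we now have:

1. $\Omega_i$ is admissible for $\omega=\mathbb B$ and $c_0=\frac12$. We use the notation of Section 3 for this choice, so $k=j$.
2. $u_i\to u_{\mathbb B}(y)$ locally smoothly in $Z=\mathbb R\times\mathbb B$. The maximum points $x_i$ tend to $0$, and $-\partial_s^2u_i(x_i)=\mu_i$.
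3. For each $t>1$, eventually $u_i\le o(1)$ outside $\mathbb R\times t\mathbb B$.

By (2.6), $\varepsilon_i=F_{ss}(0)$ is comparable to $\mu_i$.

Let $(-a_i^-,a_i^+)$ be the projection of $\Omega_i$ onto the $s$-axis, so that $a_i^++a_i^-\le L_i$. By (3.6), $e^{-ja_i^\pm}\le C\mu_i$. On the other hand,
$$\mu_i^2\le Ce^{-jL_i}\le Ce^{-ja_i^+}e^{-ja_i^-}.$$
Along a subsequence, therefore,
$$e^{-ja_i^\pm}/\mu_i\to N_\pm\in(0,\infty).$$
We will prove that
$$A_n(N_++N_-)\le2.\tag{5.3}$$
This suffices, because it gives $\limsup e^{-jL_i/2}/\mu_i\le\sqrt{N_+N_-}\le1/A_n$.

### Step 3. An upper bound from the centre

By (2.1) and (2.6), the harmonic functions
$$H_i=-\partial_s^2u_i/\mu_i,\qquad g_i=\partial_su_i/\sqrt{\mu_i}$$
are locally uniformly bounded in $Z$. Let $H$ and $g$ be their subsequential limits. Then $H(0)=1$ and $g(0)=0$. Since $\partial_sg_i=-\sqrt{\mu_i}H_i$, the function $g$ depends only on $y$.

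Apply the second inequality of (2.1) to the vector $(\mu_i^{-1/2},z)$ and let $i\to\infty$. For all $z\in\mathbb R^m$ we obtain
$$-H+2\nabla g\cdot z-\frac{|z|^2}m\le\frac{m\,(g-y\cdot z/m)^2}{1-|y|^2}.$$
Put $\tilde g=g-y\cdot\nabla g$ and choose $z=m(\nabla g+\tilde g\,y)$. The inequality becomes
$$H(s,y)\ge Q(y):=m\big(|\nabla g|^2-\tilde g^2\big).$$
The function $\tilde g$ is harmonic, with $\nabla\tilde g=-(\nabla^2g)y$. Hence
$$\Delta Q=2m\big(|\nabla^2g|^2-|(\nabla^2g)y|^2\big)\ge0\quad\text{in }\mathbb B.$$
Also $Q(0)\ge0$, because $g(0)=0$. Thus $P=H-Q$ is nonnegative and superharmonic in $Z$, with $P(0)\le1$.

Let $E\subset\mathbb B$ be compact. Take a continuous cutoff $0\le\chi\le1$, compactly supported in $\mathbb B$ and equal to $1$ on $E$. On $(-s,s)\times\mathbb B$, the function $P$ dominates the harmonic function with boundary values $\chi P$ on the ends and $0$ on the side. Evaluate at $0$, and use (4.2) and the boundedness of $Q$ on $E$. This gives
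$$\limsup_{s\to\infty}\ e^{-js}\int_E\big(H(s,y)+H(-s,y)\big)\phi(y)\,dy\le\frac{\int\phi^2}{\phi(0)}.\tag{5.4}$$

### Step 4. A lower bound from the ends

Fix $0<\gamma<\frac14$. We will choose $\ell\ge1$ large, then $\sigma$ large, and then let $i\to\infty$. Constants $C$ are independent of all four parameters. Put
$$\alpha=K\varepsilon_i,\qquad S=a_i^+-\sigma,\qquad T=S-2\ell.$$
Then $T\to\infty$ as $i\to\infty$, and $\alpha e^{jS}\le Ce^{-j\sigma}$.

For large $\sigma$, Proposition 6 shows that Lemma 4 applies on $[0,S]$, and we have $[0,S]\times E_\gamma\subset V(\alpha,S)$. Integrate (3.1) and use $L_i\sqrt{\varepsilon_i}\to0$. As $i\to\infty$,
$$|u_i(s,y)-u_{\mathbb B}(y)|\le C\gamma^{-p}e^{j(s-a_i^+)}+o(1)\quad\text{on }[0,S]\times E_\gamma.\tag{5.5}$$

For fixed $t>1$, property 3 and the maximum principle give
$$u_i(s,y)\le t^2\,U\big((s-a_i^+)/t,\ y/t\big)+o(1)\quad\text{in }\Omega_i\cap(\mathbb R\times t\mathbb B).$$
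Since $t>1$ is arbitrary,
$$u_i(S,y)\le U(-\sigma,y)+o(1)\quad\text{on }E_\gamma.\tag{5.6}$$

Let $W(t)=\min\{t,2\ell-t\}$, and consider the second difference
$$X_i(s,y)=2u_i(s+\ell,y)-u_i(s,y)-u_i(s+2\ell,y)=\mu_i\int_0^{2\ell}W(t)H_i(s+t,y)\,dt.$$
By (5.5) and (5.6), on $E_\gamma$,
$$X_i(T,y)\ge u_{\mathbb B}(y)-U(-\sigma,y)-C\gamma^{-p}e^{-j(\sigma+\ell)}-o(1).$$
Fix $\ell$ so that $C\gamma^{-p}e^{-j\ell}\le\gamma^2b/(3j^2)$. By (4.1), for large $\sigma$ and then large $i$,
$$X_i(T,y)\ge(1-\gamma)\frac b{j^2}e^{-j\sigma}\phi(y)=\Theta_i\,e^{jT}\phi(y)\quad\text{on }E_\gamma,$$
where
$$\Theta_i=(1-\gamma)\,b\,j^{-2}e^{2j\ell}e^{-ja_i^+}.$$

We now verify the remaining hypotheses of Lemma 5 for $X_i/\Theta_i$. Put $\alpha'=\alpha e^{2j\ell}$, so that $\varepsilon_i\le\alpha'\le C\Theta_i$. If $(s,y)\in V(\alpha',T)$, then $(s+t,y)\in V(\alpha,S)$ for $0\le t\le2\ell$. Hence $X_i$ is harmonic near $V(\alpha',T)$, and on that set (3.2) gives
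$$X_i/\Theta_i\ge-\Lambda\phi^{-p}(1+\alpha'e^{2js}),\qquad\Lambda=C\ell^2.$$
The constant $\Lambda$ does not depend on $\sigma$. So for large $\sigma$,
$$\alpha'e^{jT}\le Ce^{-j\sigma}\le\gamma^{p+1}/(2\Lambda).$$

Apply Lemma 5 and let $i\to\infty$. For all $s\ge0$ and $y\in E_{2\gamma}$,
$$\int_0^{2\ell}W(t)H(s+t,y)\,dt\ge(1-\gamma)\,b\,N_+\frac{e^{2j\ell}}{j^2}\Big(e^{js}\big(\phi(y)-C_0\gamma\big)-B_0\Big).$$
By symmetry, the same holds with $H(-s-t,y)$ and $N_-$.

Add the two inequalities, multiply by $e^{-js}\phi$, integrate over $E_{2\gamma}$, and let $s\to\infty$. We have
$$\int_0^{2\ell}W(t)e^{jt}\,dt=\frac{(e^{j\ell}-1)^2}{j^2}\le\frac{e^{2j\ell}}{j^2},$$
so (5.4) yields
$$(1-\gamma)\,b\,(N_++N_-)\int_{E_{2\gamma}}(\phi-C_0\gamma)\,\phi\,dy\le\frac{\int\phi^2}{\phi(0)}.$$
Letting $\gamma\to0$ gives $b\,\phi(0)(N_++N_-)\le1$. Since $A_n=2b\,\phi(0)$, this is (5.3). ∎
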